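\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Skew}{\mathrm{Skew}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Instanton bundles of small charge]{Rationality of moduli spaces of instanton bundles of small charge on $\PP^3$}
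\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the birational type of the moduli space $I_n$ of rank-two instanton bundles of charge $n$ on $\PP^3$. We prove that $I_4$ and $I_7$ are rational and that $I_8$ is unirational. The main tools are a parametrization of nets of quadrics in $\PP^3$ by skew forms and the geometry of multiple jumping lines. As applications, we realize the general plane octic as a curve of jumping lines and show that a general instanton is not determined by its restriction to two planes.
\end{abstract}

\maketitle

\section{Introduction}
Let $E$ be a stable vector bundle of rank two on $\PP^3=\PP^3_{\C}$ with $c_1(E)=0$ and $c_2(E)=n$. It is an \emph{instanton of charge $n$} if $H^1(E(-2))=0$. Such bundles are the cohomology of self-dual monads
\begin{equation}\label{monad}
0\longrightarrow \OO(-1)^{\oplus n}\xrightarrow{\ \alpha\ }\OO^{\oplus(2n+2)}\xrightarrow{\ \alpha^\vee\ }\OO(1)^{\oplus n}\longrightarrow 0;
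\end{equation}
see \cite{ADHM,BH}. The basic examples are the 't~Hooft bundles, for which $E(1)$ has a section vanishing on $n+1$ disjoint lines \cite{Ha}. We denote by $I_n$ the irreducible component of the moduli space of instantons that contains them. It has dimension $8n-3$. That $I_n$ is the whole moduli space is shown in \cite{Ha,ES,Ba,CTT} for $n\leq 5$, and is the main statement of \cite{T1,T2} in general. Our proofs use neither this nor the smoothness statement of \cite{JV}.

The rationality problem for $I_n$ goes back to the first papers on these spaces. The answer is positive for $n=1,2$ by \cite{Ha,HN}, for $n=3$ by Ellingsrud and Str{\o}mme \cite{ES}, and for $n=5$ by Katsylo \cite{Ka}. Markushevich and Tikhomirov \cite{MT} proved that $I_n$ is unirational for $n=4,6,7$, with the help of a computer, and observed that their method stops at $n=8$. The preprint \cite{HT} asserts rationality for all $n$. Its argument rests on the claim that a general instanton is determined by its restriction to a pair of planes, and we show in Proposition \ref{prop-planes} that this claim fails for every $n\geq3$.

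We settle three of the remaining cases.

\begin{theorem}[Propositions \ref{prop-four}, \ref{prop-seven} and \ref{prop-eight}]\label{thm-main}
The following statements hold.
\begin{enumerate}
\item The moduli space $I_4$ is rational.
\item The moduli space $I_7$ is rational.
\item The moduli space $I_8$ is unirational.
\end{enumerate}
\end{theorem}

Thus $I_n$ is unirational for all $n\leq 8$, and rational for all $n\leq 7$ with the possible exception of $n=6$.

All three proofs start from Barth's normal form \cite{Ba} of the monad \eqref{monad}. It turns the condition $\alpha^\vee\alpha=0$ into the equation
\begin{equation}\label{barth}
[A,B]+a\wedge b=0,
\end{equation}
where $A,B$ are pencils of symmetric matrices and $a,b$ are pencils of vectors. As in \cite{MT}, we regard \eqref{barth} as a linear system in $(B,b)$. We compute its rank by hand at a degenerate 't~Hooft solution attached to nine lines (Proposition \ref{prop-nine}). This one computation serves for all $n\leq8$.

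For $n=4$, eliminating $B$ leaves a single equation, which is not linear in $A$. We replace $A$ by the coefficients of this equation, together with two further skew forms. This is a birational change of variables, and it makes the equation linear (Lemma \ref{lem-open}). For $n=7$, the parity of $n$ allows us to remove the action of $\SL_2$ on $(a,b)$ by linear conditions.

For $n=8$, the linear system has no solution giving an instanton when $(A,a)$ is general. We therefore put the instanton in special position with respect to a line on which it splits as $\OO(2)\oplus\OO(-2)$. One of the $84$ equations then holds identically, and the other $83$ define a rational variety. The main point is to prove that the translates of this variety sweep out $I_8$. The construction has the following consequence.

\begin{corollary}\label{cor-curves}
A general plane curve of degree $n\leq 8$ is the curve of jumping lines through a point for some instanton in $I_n$.
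\end{corollary}

An instanton can only occur where the linear system has corank at least $5-n(9-n)/2$. This number is $1$ for $n=8$ and $5$ for $n=9$, while one multiple jumping line contributes only $1$. Hence our method says nothing about $n\geq 9$. We also leave the rationality of $I_6$ and $I_8$ open.

\subsection{Organization of the paper}
Section \ref{sec-prelim} recalls Barth's equations and contains the rank computation. Charges four, seven and eight occupy Sections \ref{sec-four}, \ref{sec-seven} and \ref{sec-eight}. The results on jumping curves and on restriction to two planes are proved in Section \ref{sec-app}.

\section{Preliminaries}\label{sec-prelim}
Let $H$ be an $n$-dimensional vector space with a nondegenerate symmetric form $h\cdot h'$. We write $\Sym$ and $\Skew$ for its symmetric and skew endomorphisms, and put $a\wedge b\coloneqq ab^T-ba^T$. Let $U=\C^2$, with coordinates $t=(t_1,t_2)$. The coordinates on $\PP^3$ are $(t_1:t_2:u_1:u_2)$, and $\ell_\infty$ is the line $t=0$.

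\subsection{Barth's equations}
Set
\[
\bV\coloneqq(\Sym\oplus H)\otimes U^\vee,\qquad \bE\coloneqq\Skew\otimes S^2U^\vee .
\]
These spaces have dimensions $n(n+3)$ and $\frac32n(n-1)$. An element of $\bV$ is a pair $(A,a)$ with $A(t)=t_1A_1+t_2A_2$ and $a(t)=t_1a_1+t_2a_2$. Define
\[
m\colon\bV\times\bV\longrightarrow\bE,\qquad m(A,a,B,b)\coloneqq[A,B]+a\wedge b,
\]
and let $Z\coloneqq m^{-1}(0)$. We denote by $L_{A,a}\colon\bV\to\bE$ the linear map $m(A,a,-,-)$. The group $G\coloneqq\mathrm O(H)\times\SL_2$ acts on $Z$, where $\SL_2$ acts on the pair $(a,b)$. The element $(-1,-1)$ acts trivially.

Give $H\oplus H\oplus\C^2$ its standard symplectic form. A point of $Z$ defines a complex \eqref{monad} by
\[
\alpha(h)=\bigl((A+u_1)h,\ (B+u_2)h,\ a\cdot h,\ b\cdot h\bigr).
\]
Let $Z^\circ\subset Z$ be the open set where $\alpha$ is injective at every point of $\PP^3$.

\begin{theorem}[\cite{Ba}; see also \cite{MT}]\label{thm-barth}
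Taking the cohomology of the monad makes $Z^\circ$ a principal $G/\{\pm1\}$-bundle over the moduli space of instantons of charge $n$ that are trivial on $\ell_\infty$.
\end{theorem}

We will use the no-name lemma in the following form.

\begin{lemma}[see {\cite[Section 4]{CGR}}]\label{lem-noname}
Let a linear algebraic group $\Gamma$ act generically freely on an irreducible variety $X$. Every $\Gamma$-equivariant vector bundle on $X$ has a basis of invariant rational sections. If $Y\to X$ is an equivariant vector bundle of rank $r$, or an equivariant torsor under one, then $\C(Y)^\Gamma$ is purely transcendental of degree $r$ over $\C(X)^\Gamma$.
\end{lemma}

The case of a torsor follows because it descends to the generic point of the quotient, where it is trivial.

\subsection{The 't Hooft solutions}
We recall the ansatz of Jackiw, Nohl and Rebbi \cite{JNR} in matrix form. Let $\epsilon_1,\dots,\epsilon_{n+1}$ be the standard basis of $\C^{n+1}$, and let $e\coloneqq(n+1)^{-1/2}\sum\epsilon_i$. Identify $H$ with $e^\perp$, and let $P$ be the orthogonal projection onto $H$. For pencils $D,D'$ of symmetric matrices of size $n+1$, the relation $P=1-ee^T$ gives
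\begin{equation}\label{compress}
m(PDP,\,-PD'e,\,PD'P,\,PDe)=P[D,D']P.
\end{equation}
For $\lambda,\mu\in(U^\vee)^{n+1}$, take $D=\diag(\lambda_i)$ and $D'=\diag(\mu_i)$. We obtain a point
\[
z(\lambda,\mu)\coloneqq(PDP,\,-PD'e,\,PD'P,\,PDe)\in Z.
\]

At this point, $\alpha$ is identified with the restriction to $H$ of the map
\[
h\longmapsto\bigl((D+u_1)h,\,(D'+u_2)h\bigr)
\]
on $\C^{n+1}$. Consider the lines $\Lambda_i\coloneqq\{u_1+\lambda_i(t)=u_2+\mu_i(t)=0\}$. Two of them are disjoint exactly when $\lambda_i-\lambda_j$ and $\mu_i-\mu_j$ are independent. Suppose that all of them are disjoint. Then the kernel of the displayed map is $\C\epsilon_i$ on $\Lambda_i$ and zero elsewhere. Hence $z(\lambda,\mu)\in Z^\circ$, and the image of $e$ is a section of $E(1)$ vanishing on $\bigcup\Lambda_i$. Thus $E$ is a 't~Hooft bundle.

We identify $\bE^\vee$ with the space of skew matrices $y=(y_{ij})$ of size $n+1$, with entries in $S^2U$, such that $\sum_jy_{ij}=0$ for all $i$. The pairing is $\langle y,\Omega\rangle=\sum_{i,j}\langle y_{ij},\Omega_{ij}\rangle$. For $p\in U$, the element $p^2\in S^2U$ is evaluation at $p$. The matrices $N_{ij}\coloneqq(\epsilon_i-\epsilon_j)(\epsilon_i-\epsilon_j)^T$, $i<j$, form a basis of $\Sym$. At $z(\lambda,\mu)=(A,a,B,b)$ we have $[A,N_{ij}]=P[D,N_{ij}]P$, and similarly for $B$. Therefore, for $\phi\in U^\vee$,
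\begin{equation}\label{pairing}
\langle y,[A,\phi N_{ij}]\rangle=-2\langle y_{ij},(\lambda_i-\lambda_j)\phi\rangle,\qquad
\langle y,[\phi N_{ij},B]\rangle=2\langle y_{ij},(\mu_i-\mu_j)\phi\rangle .
\end{equation}

If the lines $\Lambda_i$ are disjoint, \eqref{pairing} shows that no nonzero $y$ annihilates the image of $dm$. So $z(\lambda,\mu)$ is a smooth point of $Z$, and it lies on a unique component $\cZ_n$, with
\[
\dim\cZ_n=\tfrac12n(n+15).
\]
This component contains $z(\lambda,\mu)$ for all $\lambda,\mu$. It is stable under the identity component of $G$. It is also stable under the reflection of $H$ given by a transposition of two indices, and hence under $G$. By Theorem \ref{thm-barth},
\begin{equation}\label{field}
\C(I_n)=\C(\cZ_n)^G .
\end{equation}

The next lemma describes the cokernel of $L_{A,a}$. Assume that the $\lambda_i$ are distinct, and choose nonzero vectors $p_{ij}=p_{ji}\in U$ with $(\lambda_i-\lambda_j)(p_{ij})=0$.

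\begin{lemma}\label{lem-coker}
Let $z(\lambda,\mu)=(A,a,B,b)$ and $y\in\bE^\vee$.
\begin{enumerate}
\item The functional $y$ annihilates $[A,B']$ for all $B'$ if and only if $y_{ij}=c_{ij}p_{ij}^2$ for a skew matrix $(c_{ij})$. This matrix satisfies
\begin{equation}\tag{$\mathrm S_i$}
\sum_{j\neq i}c_{ij}\,p_{ij}^2=0\qquad(1\leq i\leq n+1).
\end{equation}
\item Such a $y$ annihilates $a\wedge v$ for all $v\in H\otimes U^\vee$ if and only if
\begin{equation}\tag{$\mathrm R_i$}
r_i\coloneqq\sum_{j\neq i}c_{ij}\,\mu_j(p_{ij})\,p_{ij}=0\qquad(1\leq i\leq n+1).
\end{equation}
Moreover, one always has $r_i=\sum_{j\neq i}c_{ij}(\mu_j-\mu_i)(p_{ij})\,p_{ij}$.
\end{enumerate}
Consequently, the dual of the cokernel of $L_{A,a}$ is the space of skew matrices $c$ satisfying all the equations $(\mathrm S_i)$ and $(\mathrm R_i)$.
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{pairing} and the condition $\sum_jy_{ij}=0$.

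Contracting $(\mathrm S_i)$ with $\mu_i$ gives $\sum_jc_{ij}\mu_i(p_{ij})p_{ij}=0$. This proves the second formula for $r_i$. Summing it over $i$ and using that $c$ is skew, we also get $\sum_ir_i=0$. Write $v=\sum v^i\epsilon_i$, where $v^i\in U^\vee$ and $\sum v^i=0$. Since $y$ kills $e$, we may replace $a$ by $-D'e$, and we find
\[
\langle y,a\wedge v\rangle=2(n+1)^{-1/2}\sum_iv^i(r_i).
\]
This vanishes for all $v$ exactly when the $r_i$ are all equal, that is, all zero.
\end{proof}

\subsection{A configuration of nine lines}\label{subsec-nine}
In the plane with coordinates $(t_1:t_2:u_1)$, every line missing $(0:0:1)$ has the form $\ell_i=\{u_1+\lambda_i(t)=0\}$. The point $x_{ij}\coloneqq\ell_i\cap\ell_j$ projects to $[p_{ij}]\in\PP(U)$, and this projection is injective on each $\ell_i$. Put $x\coloneqq(1:0:0)$ and $p\coloneqq(1,0)\in U$. We make the following choices.
\begin{itemize}
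\item The lines $\ell_1,\dots,\ell_4$ are general, and $\mu_1=\dots=\mu_4=0$.
\item The lines $\ell_5,\ell_6,\ell_7$ join $x$ to $x_{13},x_{14},x_{23}$, respectively.
\item The lines $\ell_8,\ell_9$ are general lines through $x_{24},x_{12}$, respectively.
\item The forms $\mu_5,\mu_6,\mu_7$ take the value $1$ at $p$, and vanish at $p_{58},p_{68},p_{79}$, respectively.
\item The forms $\mu_8,\mu_9$ are general.
\end{itemize}
The arrangement has exactly six triple points, namely $x$ and the five points $x_{kl}$ just named. All its other intersection points are double. At each triple point we use the same vector $p_{ij}$ for the three pairs, and at $x$ we use $p$. Let $z_0\in\cZ_8$ be the resulting solution.

\begin{proposition}\label{prop-nine}
At $z_0$, the map $L_{A,a}$ has corank one. The dual of its cokernel is spanned by the skew matrix $c^0$ with $c^0_{56}=c^0_{67}=c^0_{75}=1$ and with zero entries for all other pairs of indices.
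\end{proposition}

\begin{proof}
The matrix $c^0$ satisfies the equations of Lemma \ref{lem-coker}. Let $c$ be any solution. We use repeatedly that two distinct points of $\ell_i$ give independent vectors in $U$, and that three distinct points give independent squares in $S^2U$.

For $i\geq5$, the equation $(\mathrm R_i)$ involves only indices $j\geq5$. In $(\mathrm R_8)$ the terms $j=5,6$ vanish, so $c_{87}=c_{89}=0$. In $(\mathrm R_9)$ only the terms $j=5,6$ are left, so $c_{95}=c_{96}=0$. The equations $(\mathrm R_5)$, $(\mathrm R_6)$, $(\mathrm R_7)$ now read
\begin{align*}
(c_{56}+c_{57})\,p+c_{58}\,\mu_8(p_{58})\,p_{58}&=0,\\
(c_{65}+c_{67})\,p+c_{68}\,\mu_8(p_{68})\,p_{68}&=0,\\
(c_{75}+c_{76})\,p+c_{79}\,\mu_9(p_{79})\,p_{79}&=0.
\end{align*}
Hence $c_{58}=c_{68}=c_{79}=0$ and $c_{56}=c_{67}=c_{75}$. After subtracting a multiple of $c^0$, we may assume that $c_{ij}=0$ for all $i,j\geq5$.

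Let $i\geq5$, and let $x_{kl}$, with $k<l\leq4$, be the triple point chosen on $\ell_i$. The lines $\ell_1,\dots,\ell_4$ meet $\ell_i$ in three distinct points. So $(\mathrm S_i)$ gives $c_{ik}=-c_{il}\eqqcolon\gamma_{kl}$, and the other two coefficients vanish. Note that $\mu_i(p_{kl})\neq0$.

The equation $(\mathrm R_3)$ has only two terms, at $x_{13}$ and $x_{23}$, so $\gamma_{13}=\gamma_{23}=0$. In the same way, $(\mathrm R_4)$ gives $\gamma_{14}=\gamma_{24}=0$. Then $(\mathrm R_1)$ gives $\gamma_{12}=0$. Finally, for $k\leq4$, the equation $(\mathrm S_k)$ is a relation among the three squares $p_{kl}^2$ with $l\leq4$, $l\neq k$. Thus $c=0$.
\end{proof}

We deduce the result on which \cite{MT} is based, without a computer.

\begin{corollary}\label{cor-bundle}
Let $n\leq7$. The open set $\bV^\circ\subset\bV$ on which $L_{A,a}$ is surjective is nonempty. The kernels of $L_{A,a}$ form a vector bundle of rank $n(9-n)/2$ over $\bV^\circ$, whose total space is a dense open subset of $\cZ_n$.
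\end{corollary}

\begin{proof}
Keep $n+1$ of the nine pairs $(\lambda_i,\mu_i)$, omitting the fifth. A solution $c$ for these indices extends by zero to a solution for all nine, with $c_{56}=0$. By Proposition \ref{prop-nine}, it vanishes. Hence the part of $Z$ lying over $\bV^\circ$ meets $\cZ_n$. This part is a vector bundle over $\bV^\circ$, so it is irreducible, and it is open in $Z$.
\end{proof}

\section{The charge-four case}\label{sec-four}
In this section $n=4$. The map $B\mapsto[A,B]$ goes from a space of dimension $20$ to a space of dimension $18$. Its kernel contains $A$ and the scalar pencils, so one expects a cokernel of dimension one.

\subsection{Nets of quadrics and skew forms}
We now write an element of $\bE^\vee$ as a triple of skew operators $Y=(Y_{11},Y_{12},Y_{22})$. It pairs with $t_1^2\Omega_{11}+t_1t_2\Omega_{12}+t_2^2\Omega_{22}$ to give $\sum_{i\leq j}\tr(Y_{ij}\Omega_{ij})$. Put $Y_{21}\coloneqq Y_{12}$, and let $\mathbf Y$ be the $8\times8$ block matrix $(Y_{ij})$. The triple $Y$ annihilates all $[A,B]$ if and only if
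\begin{equation}\label{dual}
[Y_{i1},A_1]+[Y_{i2},A_2]=0\qquad(i=1,2).
\end{equation}
Equivalently, the two operators $Y_{i1}A_1+Y_{i2}A_2$ are skew.

\begin{lemma}\label{lem-good}
A general pencil $A$ has the following properties.
\begin{enumerate}
\item The only endomorphisms of $H$ commuting with $A_1$ and $A_2$ are the scalars.
\item The solutions of \eqref{dual} form a line.
\item For a nonzero solution, $\mathbf Y$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
The three conditions together are open, so one example suffices. Choose a basis $h_0,\dots,h_3$ with $h_i\cdot h_j=\delta_{i+j,3}$. The table lists the images of the basis vectors.
\[
\begin{array}{c|cccc}
 &h_0&h_1&h_2&h_3\\ \hline
A_1&h_1&2h_2&h_3&0\\
A_2&0&h_0&h_1&h_2\\
Y_{11}&0&0&h_0&-h_1\\
Y_{12}&-h_0&h_1&-h_2&h_3\\
Y_{22}&2h_2&-2h_3&0&0
\end{array}
\]
The $A_i$ are symmetric, the $Y_{ij}$ are skew, and \eqref{dual} holds. The operator $Y_{12}$ is invertible, and $Y_{12}-Y_{22}Y_{12}^{-1}Y_{11}=\diag(-1,1,1,-1)$. Hence $\mathbf Y$ is invertible.

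For every $t\neq0$, the operator $A(t)$ has a cyclic vector, namely $h_0$ or $h_3$. Its commutant therefore has the basis $1,A(t),A(t)^2,A(t)^3$. An operator commuting with $A_1$ and $A_2$ is a polynomial in each of them, hence is diagonal and scalar. This proves (1).

If $[A,B]=0$, then $B(t)=\sum_kf_k(t)A(t)^k$, where $f_k$ is regular on $U\setminus\{0\}$ and homogeneous of degree $1-k$. Thus $f_2=f_3=0$, and the kernel of $B\mapsto[A,B]$ has dimension three. This proves (2).
\end{proof}

Call such a pencil \emph{good}. Let $H_0$ be a four-dimensional vector space with no preferred form. Let $\mathcal A$ be the variety of triples $(q,A_1,A_2)$, where $q$ is a nondegenerate symmetric form on $H_0$ and $A$ is a good pencil of $q$-symmetric operators. The group $\C^*$ acts by scaling $q$, and $\mathcal A/\C^*$ is smooth and irreducible of dimension $9+20=29$.

For a nonzero solution $Y$ of \eqref{dual}, consider the five skew forms
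\[
\eta_{ij}(v,w)\coloneqq q(v,Y_{ij}w),\qquad \sigma_i(v,w)\coloneqq\eta_{i1}(v,A_1w)+\eta_{i2}(v,A_2w).
\]
With $\mathcal R\coloneqq(\wedge^2H_0^\vee)^{\oplus5}$, they define a $\mathrm{GL}(H_0)$-equivariant morphism
\[
\Phi\colon\mathcal A/\C^*\longrightarrow\PP(\mathcal R)\cong\PP^{29},\qquad([q],A)\longmapsto[\eta_{11}:\eta_{12}:\eta_{22}:\sigma_1:\sigma_2].
\]

\begin{lemma}\label{lem-open}
The morphism $\Phi$ is an open immersion.
\end{lemma}

\begin{proof}
The block matrix $(\eta_{ij})$ is invertible, so the equations defining $\sigma_1,\sigma_2$ recover $A_1,A_2$. If these operators are symmetric for both $q$ and $q'$, then $q^{-1}q'$ commutes with them and is a scalar. Hence $\Phi$ is injective. An injective morphism between smooth irreducible complex varieties of the same dimension is an open immersion.
\end{proof}

\subsection{The moduli space of $4$-instantons}
In the coordinates of Lemma \ref{lem-open}, the last of Barth's equations is linear.

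\begin{proposition}\label{prop-four}
The variety $I_4$ is rational.
\end{proposition}

\begin{proof}
For a good pencil $A$, the equation \eqref{barth} can be solved for $B$ if and only if $\langle Y,a\wedge b\rangle=0$, that is,
\begin{equation}\label{one-eq}
\sum_{i,j}b_j\cdot Y_{ij}a_i=0 .
\end{equation}
For fixed $A$, this is a nondegenerate quadric in the $16$ coordinates of $(a,b)$. So the triples $(A,a,b)$ with $A$ good that satisfy \eqref{one-eq} form an irreducible variety $\mathcal X$. The part of $Z$ lying over the good pencils is a torsor over $\mathcal X$ under a vector bundle of rank three. It is irreducible and open in $Z$, and it meets $\cZ_4$ by Corollary \ref{cor-bundle}. Hence it is dense in $\cZ_4$.

The determinant of $(a_1,a_2,b_1,b_2)$ is an irreducible quartic, so it does not vanish on the quadric \eqref{one-eq}. Thus these four vectors form a basis of $H$ on a dense open subset $\mathcal X'\subset\mathcal X$. The group $\mathrm O(H)$ acts freely on $\mathcal X'$.

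Let $H_0$ be the space with basis $a_1^0,a_2^0,b_1^0,b_2^0$. As a representation of $\SL_2$, it is the sum of two copies of the standard one. Transporting the form and the pencil to $H_0$ identifies $\mathcal X'/\mathrm O(H)$ with the hypersurface in $\mathcal A$ given by
\begin{equation}\label{linear}
\sum_{i,j}\eta_{ij}(b_j^0,a_i^0)=0 .
\end{equation}
Let $\mathcal R'\subset\mathcal R$ be the hyperplane \eqref{linear}. By Lemma \ref{lem-open}, the quotient $\mathcal X'/\mathrm O(H)$ is a $\C^*$-bundle over a dense open subset of $\PP(\mathcal R')$. This bundle is equivariant for $\PGL_2$.

We have $\wedge^2H_0^\vee\cong\C^3\oplus\mathfrak{sl}_2$, where $\PGL_2$ acts trivially on $\C^3$, and the linear form \eqref{linear} is invariant. Hence $\mathcal R'\cong\C^{14}\oplus\mathfrak{sl}_2^{\oplus5}$, and $\PP(\mathcal R')$ has an invariant affine chart isomorphic to $\C^{13}\oplus\mathfrak{sl}_2^{\oplus5}$.

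The group $\PGL_2$ acts generically freely on pairs $(X,X')\in\mathfrak{sl}_2^{\oplus2}$. The field of invariants is freely generated by $\tr X^2$, $\tr XX'$ and $\tr X'^2$. Apply Lemma \ref{lem-noname} to the remaining summands, to the $\C^*$-bundle, and to the torsor of solutions $B$. By \eqref{field}, the field $\C(I_4)$ is purely transcendental of degree $3+22+1+3=29$.
\end{proof}

\section{The charge-seven case}\label{sec-seven}
In this section $n\in\{3,5,7\}$, so the argument also recovers the rationality results of \cite{ES} and \cite{Ka}. Since $n$ is odd, $\mathrm O(H)=\SO(H)\times\{\pm1\}$, and \eqref{field} becomes
\[
\C(I_n)=\C(\cZ_n)^{\SO(H)\times\SL_2}.
\]
A general pencil $A$ commutes only with scalars, and $-1\notin\SO(H)$. Hence $\SO(H)$ acts generically freely on the space of pencils. Let $F$ be its field of invariants.

\begin{lemma}\label{lem-F}
A purely transcendental extension of $F$ of degree $n$ is purely transcendental over $\C$.
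\end{lemma}

\begin{proof}
Consider pairs $(A,v)$ with $v\in H$. By Lemma \ref{lem-noname}, their field of $\SO(H)$-invariants is $F(x_1,\dots,x_n)$, where the $x_i$ are linear in $v$. Their field of $\mathrm O(H)$-invariants is therefore $F(x_1^2,x_2/x_1,\dots,x_n/x_1)$. This is purely transcendental of degree $n$ over $F$, so it suffices to prove that it is rational.

For a general pair $(A_1,v)$, the vectors $v,A_1v,\dots,A_1^{n-1}v$ form a basis of $H$. In this basis, the form and the operator $A_1$ are determined by the numbers $v\cdot A_1^kv$ for $0\leq k\leq 2n-1$. So $\mathrm O(H)$ acts generically freely on such pairs, and these $2n$ functions generate the field of invariants. They are algebraically independent, because the quotient has dimension $2n$. Lemma \ref{lem-noname}, applied to $A_2$, finishes the proof.
\end{proof}

It remains to divide by $\SL_2$ over the field $F$.

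\begin{proposition}\label{prop-seven}
For $n=3,5,7$, the variety $I_n$ is rational.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-noname}, the $\SO(H)$-equivariant rational maps from pencils to $H$ form an $n$-dimensional vector space $H_F$ over $F$. It carries a symmetric form and a tautological pencil $A$.

By Corollary \ref{cor-bundle}, the generic fiber of $\cZ_n/\SO(H)$ over $\operatorname{Spec}F$ is birational to the following $F$-variety $T$. The solutions $(a,B,b)$ of \eqref{barth} for which $L_{A,a}$ is surjective form a vector bundle $T^\circ$, of rank $r=n(9-n)/2$, over an open subset of $H_F\otimes U^\vee$. The variety $T$ is the closure of $T^\circ$. It is stable under $\SL_2$, and $\C(I_n)=F(T)^{\SL_2}$.

The pencils $a$ and $b$ are linearly independent at a general point of $T$, since this holds at a general $z(\lambda,\mu)$. The $F$-points of $T^\circ$ are dense, so we can choose one, $(a^0,B^0,b^0)$, with $a^0$ and $b^0$ independent. Choose $F$-linear forms $\varphi,\psi$ on $H_F\otimes U^\vee$ such that
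\[
\varphi(a^0)=\psi(b^0)=0,\qquad\varphi(b^0)=\psi(a^0)=1 .
\]
Let $T'\subset T$ be the open set where $\psi(a)\varphi(b)-\varphi(a)\psi(b)\neq0$, and put
\[
\Sigma\coloneqq\{(a,B,b)\in T'\mid\varphi(a)=0,\ \varphi(b)=1,\ \psi(b)=0\}.
\]
Every point of $T'$ is moved into $\Sigma$ by a unique element of $\SL_2$. Hence $T'\cong\SL_2\times\Sigma$, the variety $\Sigma$ is irreducible, and $\C(I_n)=F(\Sigma)$.

The kernel of $L_{A,a^0}$ contains $(0,a^0)$ and $(B^0,b^0)$. So the functionals $\varphi(b)$ and $\psi(b)$ are independent on it, and they stay independent for $a$ near $a^0$. It follows that an open subset of $\Sigma$ is an affine bundle of rank $r-2$ over an open subset of the hyperplane $\varphi(a)=0$. Thus $\C(I_n)$ is purely transcendental over $F$, of degree $2n+r-3\geq n$. Now apply Lemma \ref{lem-F}.
\end{proof}

\section{The charge-eight case}\label{sec-eight}
In this section $n=8$. Thus $\dim\bV=88$, $\dim\bE=84$ and $\dim\cZ_8=92$.

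\subsection{Solutions with a multiple jumping line}
Let
\[
K\coloneqq H\cap\langle\epsilon_5,\epsilon_6,\epsilon_7\rangle .
\]
This is a nondegenerate two-plane. Denote by $\bar a,\bar b\in K$ the orthogonal projections of $a_1,b_1$. At the solution $z_0$ of Subsection \ref{subsec-nine}, we have $\lambda_i(p)=0$ and $\mu_i(p)=1$ for $i=5,6,7$. Therefore
\[
A_1K=0,\qquad\bar a=\bar b=0\qquad\text{at }z_0 .
\]

Write $\bE=\Skew(K)\,t_1^2\oplus\bE'$, where $\bE'$ is the kernel of the map that restricts the coefficient of $t_1^2$ to $K\times K$. Let $m=(g,m')$ be the corresponding decomposition. The functional given by $c^0$ spans $\wedge^2K\otimes p^2$. So Proposition \ref{prop-nine} says that the image of $L_{A,a}$ at $z_0$ is exactly $\bE'$.

Let $\bV_K\subset\bV$ be the subspace defined by $A_1K=0$. It has dimension $88-15=73$. Over $\bV_K$ the commutator does not contribute to $g$, so
\begin{equation}\label{g}
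g=\bar a\wedge\bar b .
\end{equation}
Let $\bV_K^\circ\subset\bV_K$ be the open set on which $m'(A,a,-,-)$ is surjective. The solutions of $m'=0$ over $\bV_K^\circ$ form a vector bundle $\mathcal M$ of rank $88-83=5$. It has dimension $78$ and contains $z_0$. Set
\[
\mathcal Y\coloneqq\{\bar a=0\}\subset\mathcal M .
\]
This is a vector bundle over an open subset of a linear space, so it is a rational variety, of dimension $76$. By \eqref{g}, it is contained in $Z$.

The following transversality statement allows us to identify the component of $Z$ containing $\mathcal Y$.

\begin{lemma}\label{lem-smooth}
The morphism $(\bar a,\bar b)\colon\mathcal M\to K\oplus K$ is smooth at $z_0$.
\end{lemma}

\begin{proof}
The map $\bar a$ comes from a surjective linear map on $\bV_K$. It therefore suffices to show that $d\bar b$ is surjective on $T_{z_0}\mathcal Y$. This tangent space is the kernel of $dm'$ on the space $\mathcal W$ of variations $(\delta A,\delta a,\delta B,\delta b)$ with $\delta A_1K=0$ and $\delta\bar a=0$.

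Suppose that $k\in K$ and that $k\cdot\delta b_1$ vanishes on $T_{z_0}\mathcal Y$. Then there is $y\in\bE^\vee$ with
\begin{equation}\label{mult}
\langle y,[\delta A,B]+[A,\delta B]+\delta a\wedge b+a\wedge\delta b\rangle=k\cdot\delta b_1\qquad\text{on }\mathcal W .
\end{equation}
Varying only $B$ and using Lemma \ref{lem-coker}(1), we get $y_{ij}=c_{ij}p_{ij}^2$. We claim that
\[
s_{ij}\coloneqq c_{ij}\,(\mu_i-\mu_j)(p_{ij})=0\qquad\text{for all }i\neq j .
\]
If the variation $\delta A=\phi N_{ij}$ lies in $\mathcal W$, then \eqref{pairing} and \eqref{mult} give $s_{ij}\phi(p_{ij})=0$. There are three cases.
\begin{itemize}
\item If $i,j\notin\{5,6,7\}$, then $N_{ij}K=0$. Every $\phi$ is allowed, so $s_{ij}=0$.
\item If $i\in\{5,6,7\}$ and $j\notin\{5,6,7\}$, then $\phi=t_2$ is allowed. Since $x_{ij}$ and $x$ are distinct points of $\ell_i$, we have $t_2(p_{ij})\neq0$. So $s_{ij}=0$.
\item If $i,j\in\{5,6,7\}$, then $(\mu_i-\mu_j)(p)=0$, and again $s_{ij}=0$.
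\end{itemize}
This proves the claim.

By Lemma \ref{lem-coker}(2), all the $r_i$ vanish, so $\langle y,a\wedge\delta b\rangle=0$ for every $\delta b$. Varying only $b$ in \eqref{mult}, we conclude that $k=0$.
\end{proof}

Let $Z_K\subset Z$ be the closed subset defined by $A_1K=0$. Let $\mathcal H\subset Z_K$ be the irreducible family of solutions $z(\lambda,\mu)$ with $\lambda_5(p)=\lambda_6(p)=\lambda_7(p)=0$.

\begin{proposition}\label{prop-N}
Exactly one irreducible component $\mathcal N$ of $Z_K$ passes through $z_0$. It is unirational of dimension $77$, it contains $\mathcal Y$ and $\mathcal H$, and it is contained in $\cZ_8$.
\end{proposition}

\begin{proof}
By \eqref{g}, near $z_0$ the set $Z_K$ is the inverse image in $\mathcal M$ of the quadric cone $\{\bar a\wedge\bar b=0\}\subset K\oplus K$. This cone is normal. By Lemma \ref{lem-smooth}, the set $Z_K$ is normal of dimension $77$ at $z_0$. So there is a unique component $\mathcal N$ through $z_0$. It contains the irreducible sets $\mathcal Y$ and $\mathcal H$, both of which pass through $z_0$.

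The connected group $\SL_2$ preserves $Z_K$, and hence $\mathcal N$. By Lemma \ref{lem-smooth}, the function $\bar b$ is not identically zero on $\mathcal Y$. Therefore $\bar a$ is not identically zero on $\SL_2\cdot\mathcal Y$. The closure of $\SL_2\cdot\mathcal Y$ is thus irreducible of dimension greater than $76$, so it equals $\mathcal N$. This proves unirationality.

At a general point of $\mathcal H$, the nine lines $\Lambda_i$ are disjoint. Such a point lies on no component of $Z$ other than $\cZ_8$. Hence $\mathcal N\subset\cZ_8$.
\end{proof}

\subsection{The moduli space of $8$-instantons}
A line $\ell\subset\PP^3$ meeting $\ell_\infty$ in one point is given by a nonzero $t^0\in U$ and a triple $(s_0,s_1,s_2)$ with $(s_1,s_2)\neq0$. It is the closure of the set of points $(t^0:u)$ with $s_1u_1+s_2u_2=s_0$. These lines form a threefold. For $z=(A,a,B,b)$, set
\[
A_z(\ell)\coloneqq s_1A(t^0)+s_2B(t^0)+s_0 ,
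\]
which is well defined up to a scalar. When $z$ defines an instanton $E$, one has $E|_\ell\cong\OO(k)\oplus\OO(-k)$, where $k$ is the corank of $A_z(\ell)$; see \cite{Ba}.

Let $\mathcal Q$ be the variety of pairs $(\ell,K')$, where $\ell$ is such a line and $K'\subset H$ is a nondegenerate two-plane. It has dimension $3+12=15$. Define
\[
\mathcal J\coloneqq\{(z,\ell,K')\in Z\times\mathcal Q\mid A_z(\ell)K'=0\}.
\]
Let $q_0\in\mathcal Q$ be the point given by $t^0=p$, $(s_0,s_1,s_2)=(0,1,0)$ and $K'=K$. The fiber of $\mathcal J$ over $q_0$ is $Z_K$.

\begin{lemma}\label{lem-isolated}
For a general $z_1\in\mathcal H$, the point $(z_1,q_0)$ is isolated in its fiber of $\mathcal J\to Z$.
\end{lemma}

\begin{proof}
We have $A_{z_1}(\ell)=P\diag(d_i)P$, where $d_i=s_1\lambda_i(t^0)+s_2\mu_i(t^0)+s_0$. Its kernel consists of the vectors $h=\sum h^i\epsilon_i\in H$ for which $d_ih^i$ is independent of $i$. If no $d_i$ vanishes, the kernel has dimension at most one. If exactly $k\geq1$ of them vanish, it has dimension $k-1$ and is supported on those indices.

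Near $q_0$ we have $d_i\neq0$ for $i\notin\{5,6,7\}$. A nearby point of the fiber therefore satisfies $d_5=d_6=d_7=0$ and $K'=K$. This forces
\[
\det\bigl(1,\ \lambda_i(t^0),\ \mu_i(t^0)\bigr)_{i=5,6,7}=0 .
\]
For general $z_1$, the left side is a nonzero quadratic form in $t^0$, so $[t^0]=[p]$ near $q_0$. Since the values $\mu_5(p),\mu_6(p),\mu_7(p)$ are distinct, we then get $s_0=s_2=0$.
\end{proof}

We can now move the multiple jumping line.

\begin{proposition}\label{prop-eight}
The varieties $\cZ_8$ and $I_8$ are unirational.
\end{proposition}

\begin{proof}
Let
\[
\Gamma\coloneqq\bigl(\SO(H)\times\SL(U)\times\SL_2\bigr)\ltimes(U^\vee)^{2}.
\]
Here the factor $\SL_2$ acts on the pair $(A,B)$, and $(U^\vee)^2$ adds scalar pencils to $A$ and $B$. This connected group preserves $Z$, and hence $\cZ_8$. It acts transitively on $\mathcal Q$ and preserves $\mathcal J$.

Let $\mathcal J_1$ be the closure of $\Gamma\cdot(\mathcal N\times\{q_0\})$ in $\mathcal J$. It is irreducible of dimension at least $77+15=92$. By Proposition \ref{prop-N}, it maps into $\cZ_8$ and contains $(z_1,q_0)$. By Lemma \ref{lem-isolated}, the map $\mathcal J_1\to\cZ_8$ is generically finite onto its image. Since $\dim\cZ_8=92$, this map is dominant.

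Thus $\Gamma\times\mathcal N\to\cZ_8$ is dominant. The group $\Gamma$ is a rational variety and $\mathcal N$ is unirational. So $\cZ_8$ is unirational, and so is $I_8$ by \eqref{field}.
\end{proof}

\section{Applications}\label{sec-app}

\subsection{Curves of jumping lines}
The jumping lines through $o\coloneqq(0:0:0:1)$ form the plane curve $\det(A(t)+u_1)=0$. By Dixon's theorem \cite{Di}, a general plane curve of degree $n$ has an equation of this form.

\begin{proof}[Proof of Corollary \ref{cor-curves}]
It suffices to show that $\cZ_n$ dominates the space of pencils $A$. For $n\leq7$, this follows from Corollary \ref{cor-bundle}.

Let $n=8$, and let $\mathcal C$ be the closure of the image of $\cZ_8$ in the $72$-dimensional space of pencils. Since $\mathcal Y\subset\cZ_8$, the set $\mathcal C$ contains the $57$-dimensional space $\{A_1K=0\}$. It also contains the translates of this space under the elements of $\Gamma$ fixing $o$. These translates are indexed by the $14$-dimensional family of pairs $(\ell,K')\in\mathcal Q$ with $o\in\ell$. By Lemma \ref{lem-isolated}, they sweep out a set of dimension $71$.

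Every pencil in the closure of this set has a member $A(t)+u_1$ of corank at least two, with $(t,u_1)\neq0$. The pencil of a general $z(\lambda,\mu)$ has no such member, by the kernel computation in Lemma \ref{lem-isolated}. Hence the irreducible set $\mathcal C$ strictly contains a hypersurface, and it is the whole space.
\end{proof}

\subsection{Restriction to a pair of planes}
Finally, we justify the statement made in the introduction about \cite{HT}.

\begin{proposition}\label{prop-planes}
Let $n\geq3$. For a general $E\in I_n$, there is $E'\in I_n$, not isomorphic to $E$, whose restriction to the surface $t_1t_2=0$ is isomorphic to that of $E$.
\end{proposition}

\begin{proof}
Write a solution as $(\xi_1,\xi_2)$, where $\xi_i=(A_i,a_i,B_i,b_i)$. For $g\in\mathrm O(H)$, the pair $(\xi_1,g\xi_2)$ satisfies the equations given by the coefficients of $t_1^2$ and $t_2^2$ in \eqref{barth}. Let $m_{12}\in\Skew$ be the coefficient of $t_1t_2$.

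Suppose that $m_{12}(\xi_1,g\xi_2)=0$. Then the two monads are equal on the plane $t_2=0$, and $g$ identifies them on the plane $t_1=0$. Both identifications induce the identity on the summand $\C^2$, which trivializes the cohomology along $\ell_\infty$. So they glue to an isomorphism of the two bundles on the union of the planes.

Take a general $z=z(\lambda,\mu)=(\xi_1,\xi_2)$, and let $\tau\in\mathrm O(H)$ transpose two indices. Then $z'\coloneqq(\xi_1,\tau\xi_2)$ is again a general solution of the form $z(\lambda',\mu')$, with a different set of lines. Four general lines lie on no quadric, so $h^0(E(1))=1$ and each of the two bundles determines its lines. Hence the two bundles are not isomorphic.

By \eqref{compress}, the derivative of $g\mapsto m_{12}(\xi_1,g\tau\xi_2)$ at $g=1$ is the endomorphism of $\Skew$ associated with the bilinear form
\[
(y,\tilde y)\longmapsto-\sum_{i,j}\det(\lambda'_i-\lambda'_j,\ \mu'_i-\mu'_j)\,y_{ij}\tilde y_{ij}.
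\]
For $\lambda'_i=i\,t_1$ and $\mu'_i=i\,t_2$, this form is definite on real matrices. It is therefore nondegenerate in general.

By the implicit function theorem, every solution $(\tilde\xi_1,\tilde\xi_2)$ close to $z$ admits some $g$ close to $\tau$ for which $(\tilde\xi_1,g\tilde\xi_2)$ is a solution close to $z'$. The two instantons lie in $I_n$, and they are not isomorphic because the moduli space is separated. So the assertion holds on a nonempty analytic open subset of $I_n$. The set on which it holds is constructible, and hence contains a dense Zariski open subset.
\end{proof}

\end{document}
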